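\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Derivations and dihedral blocks]
{Derivations and the scalar of a dihedral block with two simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.~Erdmann's presentation of a block with dihedral defect groups and two
simple modules involves a scalar $c\in\{0,1\}$. The main theorem of a 2008
preprint of T.~Holm and G.~Zhou asserts that $c=1$ for the principal
$2$-block of $PGL_2(q)$ when $q\equiv\pm1 \bmod 8$. That assertion is false:
F.~Bleher showed that $c=0$ for these blocks, and F.~Eisele showed that
$c=0$ for all blocks.

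We give a short proof of the corrected theorem, for every odd $q$. The
determinant yields a non-nilpotent class of degree one in the Hochschild
cohomology of the block, while differentiating a single relation shows that
there is no such class if $c=1$. We recover Eisele's theorem in the same
way, and we locate the error which led to the value $1$.
\end{abstract}

\maketitle

\section{Introduction}

The work of J.~Rickard \cite{R} shows that the Hochschild cohomology ring
of an algebra depends only on its derived category. Determining this ring
is usually laborious. Deciding whether a class of degree one is nilpotent
can be much easier, because such a class is given by a derivation and its
powers by an explicit formula. In this article we apply this observation to
the scalar problem for dihedral blocks. We begin by recalling the problem
and its history.

Throughout, $k$ is an algebraically closed field of characteristic $2$, and
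derivations and equivalences are $k$-linear. K.~Erdmann \cite{E} described
the tame blocks of finite groups by quivers and relations. For dihedral
defect groups and two simple modules she found two families of basic
algebras, each depending on a scalar $c$. T.~Holm \cite{H} connected the
families by derived equivalences which leave $c$ unchanged. The outcome is
as follows.

\begin{Thm}[{\cite{E}, \cite[Proposition (2.1)]{H}}]\label{class}
Let $Q$ be the quiver with vertices $1,2$ and arrows
$$\alpha\colon 1\to1,\qquad \beta\colon 1\to2,\qquad \gamma\colon 2\to1,$$
with paths written from left to right. For $s\ge1$ and $c\in\{0,1\}$ let
$A^s_c=D(2\mathcal A)^s(c)$ be the quotient of $kQ$ by the relations
$$\gamma\beta=0,\qquad \alpha^2=c(\alpha\beta\gamma)^s,\qquad
(\alpha\beta\gamma)^s=(\beta\gamma\alpha)^s.$$
A block of a finite group over $k$ with two simple modules and dihedral
defect groups of order $2^n$ is derived equivalent to $A^s_0$ or to $A^s_1$,
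where $s=2^{n-2}$.
\end{Thm}

The \emph{scalar problem} asks which of the two cases holds for a given
block. T.~Holm and G.~Zhou \cite[Theorem 1.4]{HZhou} state that $c=1$ for
the principal block of $kPGL_2(q)$ whenever $q\equiv\pm1\bmod 8$.
\emph{This statement is false for every such $q$.} Our main theorem
disproves it and gives the correct value, with no congruence condition.

\begin{Thm}\label{main}
Let $q$ be an odd prime power, let $2^n$ be the $2$-part of $q^2-1$, and put
$s=2^{n-2}$. The principal block of $kPGL_2(q)$ has dihedral defect groups
of order $2^n$ and two simple modules. It is derived equivalent to $A^s_0$
and not to $A^s_1$. In other words, its scalar is $c=0$.
\end{Thm}

The value $c=0$ is known, and our contribution is the proof. The earlier
proofs run as follows.
\begin{itemize}
\item[(1)] F.~Bleher \cite{B} determined the scalar for $PGL_2(q)$. She
passes to a double cover, takes Erdmann's presentation of its block of
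quaternion type, and finds the kernel of the induced map of basic algebras
with the help of string modules. The two quivers are treated separately.
\item[(2)] F.~Bleher, G.~Llosent and J.~Schaefer \cite{BLS} extended the
result to all principal blocks, using the Gorenstein--Walter classification.
\item[(3)] F.~Eisele \cite{Ei} proved that $c=0$ for all blocks. He develops
a correspondence between the $2$-adic lifts of derived equivalent algebras,
and shows that for $c=1$ no lift has the properties of a block.
\end{itemize}

Our proof needs no covers, lifts, string modules or character tables. It
consists of two observations. An involution outside $PSL_2(q)$ shows that
the first Hochschild cohomology of the block contains a non-nilpotent class.
On the other hand, every derivation of $A^s_1$ takes values in the radical,
up to an inner derivation, so its class is nilpotent. Besides
Theorem~\ref{class}, which defines the scalar, we quote only Rickard's
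invariance theorem and R.~Brauer's count of the simple modules.

The ingredients have precedents. Hochschild cohomology was used to separate
algebras differing by a socle term by D.~Al-Kadi \cite{AK}, and by
R.~Taillefer \cite{T}, who treated the local algebras of dihedral type. It
has also been computed for many algebras of dihedral type by A.~I.~Generalov
and his collaborators. Criteria for all derivations to preserve the radical
appear in \cite{ER} and \cite{RSS}. We are not aware of an earlier use of
these ideas to find the scalar of a block.

Section~\ref{Sec:HH} introduces the invariant, and Section~\ref{Sec:groups}
supplies the little that we need about $PGL_2(q)$. In
Section~\ref{Sec:main} we deduce Theorem~\ref{main} from a key proposition,
which is established in Section~\ref{Sec:key}. The last two sections are
not needed for the main theorem. Section~\ref{Sec:all} extends the argument
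to arbitrary blocks, and Section~\ref{Sec:error} explains the error in
\cite{HZhou}.

\section{Nilpotence in Hochschild cohomology}\label{Sec:HH}

Let $A$ be a finite-dimensional $k$-algebra. We omit all signs, as the
characteristic is $2$. The ring $\HH^*(A)$ is the cohomology of the complex
with terms $\operatorname{Hom}_k(A^{\otimes m},A)$ and differential
\begin{align*}
(\delta f)(a_1,\dots,a_m)={}&a_1f(a_2,\dots,a_m)+f(a_1,\dots,a_{m-1})a_m\\
&+\sum_{i=1}^{m-1}f(a_1,\dots,a_ia_{i+1},\dots,a_m),
\end{align*}
equipped with the cup product. In particular, $\HH^1(A)$ is the space of
derivations $D\colon A\to A$ modulo the inner ones. The $m$-th power of the
class $[D]$ is represented by
$$D^{\cup m}(a_1,\dots,a_m)=D(a_1)\cdots D(a_m).$$

\begin{Lem}\label{nil}
Let $D$ be a derivation of $A$.
\begin{itemize}
\item[(i)] If $D(A)$ lies in a nilpotent ideal, then $[D]$ is nilpotent.
\item[(ii)] If there are an element $a\in A$ and an algebra homomorphism
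$\pi\colon A\to k$ with $a^2=0$ and $\pi(D(a))=1$, then $[D]$ is not
nilpotent.
\end{itemize}
\end{Lem}

\begin{proof}
In (i), the cochain $D^{\cup m}$ is itself zero for large $m$.

For (ii), suppose that $D^{\cup m}=\delta f$ with $m\ge1$, and evaluate at
$(a,\dots,a)$. Since $a^2=0$, we obtain
$$D(a)^m=a\,f(a,\dots,a)+f(a,\dots,a)\,a.$$
Moreover $\pi(a)=0$, again because $a^2=0$. Applying $\pi$ gives $1=0$, a
contradiction.
\end{proof}

Part (i) is the degree one case of a standard observation; compare
\cite{SS}. We apply part (ii) to a class coming from the usual map
$H^*(G,k)\to\HH^*(kG)$.

\begin{Ex}\label{group}
Let $G$ be a finite group with a homomorphism
$\varepsilon\colon G\to(\F_2,+)$ and an involution $t$ such that
$\varepsilon(t)=1$. Let $B_0=kGb$ be the principal block, with block
idempotent $b$. We claim that \emph{$\HH^1(B_0)$ contains a non-nilpotent
class}.

Define a linear map $D\colon kG\to kG$ by
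$$D(g)=\varepsilon(g)\,g\qquad(g\in G).$$
It is a derivation, because $\varepsilon(gh)=\varepsilon(g)+\varepsilon(h)$.
As $b$ is a central idempotent, $D(b)=D(b^2)=2bD(b)=0$. Hence $D$ restricts
to a derivation of $B_0$. The augmentation $\pi\colon kG\to k$ satisfies
$\pi(b)=1$, by the definition of the principal block. For $a=b(1+t)$ we have
$$a^2=0,\qquad \pi(D(a))=\pi(bt)=1,$$
and the claim follows from Lemma~\ref{nil}(ii).
\end{Ex}

By the next theorem, the existence of a non-nilpotent class of degree one
is a derived invariant.

\begin{Thm}[{\cite[Proposition 2.5]{R}}]\label{rickard}
If $A$ and $B$ are derived equivalent $k$-algebras, then
$\HH^*(A)\cong\HH^*(B)$ as graded algebras.
\end{Thm}

\section{Some facts about $PGL_2(q)$}\label{Sec:groups}

Let $q$ be an odd prime power and $G=PGL_2(q)$, so that $|G|=q(q^2-1)$.
Scalar matrices have square determinant, so the determinant induces a
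homomorphism
$$\varepsilon\colon G\longrightarrow \F_q^*/(\F_q^*)^2\cong(\F_2,+).$$
The following facts are classical.

\begin{Lem}\label{pgl}
The Sylow $2$-subgroups of $G$ are dihedral of order at least $8$. There are
exactly two conjugacy classes of involutions in $G$, one with
$\varepsilon=0$ and one with $\varepsilon=1$.
\end{Lem}

\begin{proof}
The monomial matrices give a dihedral subgroup of $G$ of order $2(q-1)$. The
maps $v\mapsto uv$ and $v\mapsto uv^q$ on $\F_{q^2}\cong\F_q^2$, for
$u\in\F_{q^2}^*$, give one of order $2(q+1)$. One of these subgroups has odd
index, and $8$ divides $q^2-1$. This proves the first assertion.

By the Cayley--Hamilton theorem, a non-scalar invertible matrix has scalar
square exactly when its trace is zero. It is then conjugate to
$t_d=\left(\begin{smallmatrix}0&-d\\1&0\end{smallmatrix}\right)$, where $d$
is its determinant, and every $d\in\F_q^*$ occurs. In particular
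$\lambda t_d$ is conjugate to $t_{\lambda^2d}$ for $\lambda\in\F_q^*$. So the
involutions of $G$ are classified up to conjugacy by $d$ modulo squares.
\end{proof}

\begin{Thm}[{\cite[\S VII]{Br1}; see also \cite[\S2.5]{KL}}]\label{brauer}
Suppose that a finite group has dihedral Sylow $2$-subgroups of order at
least $8$. Its principal $2$-block has one, two or three simple modules
according as the group has three, two or one conjugacy classes of
involutions.
\end{Thm}

\section{Proof of the main theorem}\label{Sec:main}

The only information we need about the algebras of Theorem~\ref{class} is
the following statement, proved in the next section.

\begin{Prop}[Key proposition]\label{key}
For every $s\ge1$, all classes in $\HH^1(A^s_1)$ are nilpotent in
$\HH^*(A^s_1)$.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B_0$ be the principal block of $kPGL_2(q)$. Its defect groups are the
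Sylow $2$-subgroups. By Lemma~\ref{pgl} and Theorem~\ref{brauer}, they are
dihedral of order $2^n$, and $B_0$ has two simple modules.

Lemma~\ref{pgl} also provides an involution $t$ with $\varepsilon(t)=1$. By
Example~\ref{group}, there is a non-nilpotent class in $\HH^1(B_0)$.
Proposition~\ref{key} and Theorem~\ref{rickard} now show that $B_0$ is not
derived equivalent to $A^s_1$. By Theorem~\ref{class}, it is derived
equivalent to $A^s_0$.
\end{proof}

\section{Proof of the key proposition}\label{Sec:key}

Write $A=A^s_1$. Let $e_1,e_2$ be the trivial paths and let $J$ be the ideal
of $A$ generated by the arrows. In terms of the path
$$w=(\beta\gamma\alpha)^{s-1}\beta\gamma,$$
the defining relations of $A$ are
$$\gamma\beta=0,\qquad \alpha^2=\alpha w=w\alpha.$$
We shall compute modulo the subspace $V=\alpha A+A\alpha$.

\begin{Lem}\label{paths}
The ideal $J$ is nilpotent, $Jw\subseteq V$, and $w\notin V$.
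\end{Lem}

\begin{proof}
Since $w$ ends in $\gamma$, we have $\alpha^2\beta=\alpha w\beta=0$. Since
$w$ begins with $\beta$, it follows that $\alpha^3=\alpha^2w=0$. Thus
$\alpha wJ=\alpha^2J=0$. A path of length $3s+2$ either contains
$\gamma\beta$ or $\alpha^2$, or runs around the cycle $\alpha\beta\gamma$
and contains $\alpha w$. Hence $J^{3s+3}=0$.

Next, $\beta w=\gamma w=0$, so $Jw=A\alpha w=A\alpha^2\subseteq V$.

Finally, consider the linear form on $kQ$ which takes the coefficient of the
path $w$. None of $\gamma\beta$, $\alpha^2$, $\alpha w$, $w\alpha$ is a
subpath of $w$. The form therefore vanishes on the ideal of relations and
descends to $A$. It vanishes on $V$, because $w$ neither begins nor ends
with $\alpha$, and its value on $w$ is $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $D$ be a derivation of $A$ and put $y=D(e_1)$. Differentiating
$e_1=e_1^2$ gives $y=ye_1+e_1y$. After adding the inner derivation
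$a\mapsto ya+ay$ to $D$, we may thus assume that $D(e_1)=0$. Then
$D(e_2)=D(1+e_1)=0$ as well, so $D$ preserves each $e_iAe_j$. Consequently
$$D(\beta),\,D(\gamma)\in J,\qquad D(\alpha)=\lambda e_1+r
\quad\text{with }\lambda\in k,\ r\in J.$$
Differentiating the relation $\alpha w=\alpha^2$ gives
$$\lambda w=rw+\alpha D(w)+D(\alpha)\alpha+\alpha D(\alpha).$$
By Lemma~\ref{paths}, the right-hand side lies in $V$ and $w$ does not.
Therefore $\lambda=0$. So $D$ maps all vertices and arrows into $J$, and the
Leibniz rule gives $D(A)\subseteq J$. By Lemma~\ref{nil}(i), the class $[D]$
is nilpotent.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\begin{Rem}
We also recover M.~Kauer's result \cite{K} that $A^s_0$ and $A^s_1$ are not
derived equivalent. Let $D$ be the derivation of $kQ$ which sends $\alpha$
to $e_1$ and kills $e_1,e_2,\beta,\gamma$. It kills $\gamma\beta$ and
$\alpha^2$. It sends $\alpha w+w\alpha$ to $\alpha D(w)+D(w)\alpha$, which
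is a sum of paths containing $\gamma\beta$. Hence $D$ descends to $A^s_0$.
Its class is not nilpotent, by Lemma~\ref{nil}(ii) with $a=\alpha$ and with
$\pi$ the coefficient of $e_1$.
\end{Rem}

\section{The case of an arbitrary block}\label{Sec:all}

For a non-principal block, the role of Example~\ref{group} is played by a
general theorem of M.~Linckelmann. Let $B$ be a block with defect group $P$
and fusion system $\mathcal F$ on $P$. A class $\zeta\in H^*(P,k)$ is
\emph{stable} if $\varphi^*(\zeta)=\operatorname{res}^P_R(\zeta)$ for every
morphism $\varphi\colon R\to P$ in $\mathcal F$. We quote two results.
\begin{itemize}
\item[(a)] The graded algebra of stable classes embeds in $\HH^*(B)$
\cite[Theorem 5.6]{L}.
\item[(b)] If $P$ is dihedral of order at least $8$ and $B$ has two simple
modules, then exactly one of the two $P$-classes of non-central involutions
is $\mathcal F$-conjugate to the central involution of $P$. This is the
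two-module case of Brauer's analysis \cite{Br2}, expressed in the language
of fusion systems.
\end{itemize}

\begin{Thm}[Eisele \cite{Ei}]
Every block $B$ with two simple modules and dihedral defect groups of order
$2^n\ge8$ has scalar $c=0$.
\end{Thm}

\begin{proof}
Write $P=\langle u,t\mid u^{2^{n-1}}=t^2=1,\ tut=u^{-1}\rangle$. By (b), we
may choose $t$ so that it is not $\mathcal F$-conjugate to the central
involution. Define $\varepsilon\colon P\to(\F_2,+)$ by
$\varepsilon(u)=\varepsilon(t)=1$. The elements with $\varepsilon=1$ are the
odd powers of $u$ and the elements $u^{2i}t$. The former are precisely the
elements of order $2^{n-1}$. By (b), the latter are precisely the
involutions not $\mathcal F$-conjugate to the central one. Both sets are
closed under $\mathcal F$-conjugation, so $\varepsilon\in H^1(P,k)$ is
stable.

The restriction of $\varepsilon$ generates the polynomial ring
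$H^*(\langle t\rangle,k)$, so $\varepsilon$ is not nilpotent. By (a), there
is a non-nilpotent class in $\HH^1(B)$. Proposition~\ref{key} and
Theorem~\ref{rickard} exclude $c=1$.
\end{proof}

\section{Comparison with K\"ulshammer ideals}\label{Sec:error}

For a symmetric algebra $A$, let $K(A)$ be the span of the commutators and
put
$$T_1(A)=\{a\in A: a^2\in K(A)\},\qquad
\overline Z(A)=Z(A)/T_1(A)^\perp.$$
Let $d(A)$ be the dimension of the radical of $\overline Z(A)$ modulo its
square. Holm and Zhou arrive at $d(B_0)=2$ for the principal block of
$kPGL_2(q)$ with $q\equiv\pm1\bmod8$. They compare this with
\cite[Theorem 2.5]{HZhou}, according to which $d(A^s_0)=3$ and $d(A^s_1)=2$
for $s=2^{n-2}\ge4$. Both of these last two numbers are too large by one.

\begin{Prop}
For $s=2^{n-2}\ge4$ we have $d(A^s_0)=2$ and $d(A^s_1)=1$.
\end{Prop}

\begin{proof}
Let $A=A^s_c$. Put $x=\alpha\beta\gamma$ and
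$z=\alpha\beta\gamma+\beta\gamma\alpha+\gamma\alpha\beta$, and let $w$ be as
in Section~\ref{Sec:key}. We use the following data from
\cite[\S3, \S4.1, \S4.2 and Lemma 4.3]{HZ}, with the two parameters there
equal to $s$ and $1$. The center has the basis
$$z^j\ \ (0\le j<s),\qquad w,\qquad x^s,\qquad(\gamma\alpha\beta)^s.$$
Modulo $K(A)=Z(A)^\perp$, the space $T_1(A)$ is spanned by
$\alpha+cx^{s/2}$ and the $x^i$ with $s/2<i\le s$. The symmetrizing form is
$(a,a')=\psi(aa')$, where $\psi$ is $1$ on $x^s$ and
$(\gamma\alpha\beta)^s$, and $0$ on the other basis paths.

The only non-zero pairings of the above basis of $Z(A)$ with
$\alpha,x,\dots,x^s$ are $(z^j,x^{s-j})=1$ and $(w,\alpha)=1$. Hence
$T_1(A)^\perp$ has the basis
$$z^{s/2}+cw,\qquad z^j\ \ (s/2<j<s),\qquad x^s,\qquad
(\gamma\alpha\beta)^s.$$
Since $zw=w^2=0$, sending $X\mapsto z$ and $Y\mapsto w$ defines a surjection
$$k[X,Y]/(XY,\ Y^2,\ X^{s/2}+cY)\longrightarrow\overline Z(A).$$
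Both sides have dimension $s/2+1$, so this is an isomorphism. As $s/2\ge2$,
the radical modulo its square has basis $X,Y$ if $c=0$, and basis $X$ if
$c=1$.
\end{proof}

The numbers $3$ and $2$ were taken from \cite[4.5.2]{HZ}, which concerns a
family of algebras with two integer parameters. One of the generators
counted there is zero in $\overline Z(A)$ when a parameter equals $1$, as it
does for blocks. With the corrected numbers, the value $d(B_0)=2$ of Holm
and Zhou means $c=0$, in agreement with Theorem~\ref{main}.

\end{document}
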